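\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\lap{\triangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\grad}{grad}

\title[An integral formula for modular curvature]{An integral formula for the modular curvature of noncommutative two-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Connes--Moscovici formula for the curvature of a conformally deformed noncommutative $2$-torus, for the Laplacians on functions and on $(0,1)$-forms. Both resolvents are expressed through one flat Schr\"odinger operator. After an integration by parts, the first curvature is the integral of one term and the second is the integral of two. All the modular curvature functions then come from a single scalar integral. No pseudodifferential calculus or rearrangement lemma is needed. The same formula exhibits the scale invariant log-determinant as an integral of Dirichlet energies, which makes its extremal property evident.
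\end{abstract}

\maketitle

\section*{Introduction}

A noncommutative space has no points at which to measure curvature. In dimension two its place is taken by the constant term in the small time expansion of $\Tr(ae^{-tD^2})$, where $D$ is the Dirac operator and $a$ runs through the algebra of coordinates. The basic test case is the noncommutative torus of \cite{C}, with a complex modulus $\tau=\tau_1+i\tau_2$ and a Weyl factor $k=e^{h/2}$ as in \cite{CT}. If $\delta$ is the Dolbeault derivation and $\lap=\delta\delta^*$ the flat Laplacian, then $D^2$ is the direct sum of
$$
\lap_+=k\lap k\qquad\text{and}\qquad \lap_-=\delta^*k^2\delta .
$$

\medskip

The two constant terms were determined by Connes and Moscovici \cite[Theorem 3.2]{CM}, and independently by Fathizadeh and Khalkhali \cite{FK}. They are given by explicit functions $K_0$, $H_0$, $S$ of the modular derivation, applied to derivatives of $h$. The original calculation collected about a thousand terms by computer and integrated them with a rearrangement lemma. Lesch \cite{L} recast that lemma in terms of divided differences. Lesch and Moscovici \cite{LM} then carried out the symbol calculation by hand, and used conjugation by the modular operator to relate the two Laplacians. Another calculation by hand is due to Liu \cite{Liu}. Iochum and Masson \cite{IM} treated rational tori by a Volterra series. Sukochev and Zanin \cite{SZ} established the heat expansion without pseudodifferential operators. With van Nuland \cite{NSZ} they found a recursion for all its coefficients, which gives thirteen multiple operator integrals at second order and recovers $K_0$ and $H_0$. These methods apply to much larger classes of operators than ours does.

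\medskip

Our proof differs from them in two respects. First, the Weyl factor is moved from the Laplacian to the spectral parameter, so that the only operator to be inverted is $\lap+\lambda k^{-2}$. Second, the derivatives of its leading resolvent symbol are left unexpanded. It then becomes visible that all but one term of the integrand is a total derivative in the radial variable. The outcome (Theorem \ref{thmint}) is that the constant term of $\Tr(ae^{-t\lap_\pm})$ is $\frac{\pi}{\tau_2}\vp_0(aR_\pm)$, where $\vp_0$ is the trace of the torus and
\begin{equation}\label{R}
R_+=-\int_\R q\,\lap(p)\,q\;dv ,\qquad
R_-=\int_\R\big(p\,\lap(p)\,p+\delta^*(p)\,\delta(p)\big)\,dv ,
\end{equation}
with
\begin{equation}\label{pq}
p=f(h+v),\qquad q=\sqrt{p(1-p)},\qquad f(x)=\frac1{1+e^{-x}} .
\end{equation}
To pass from \eqref{R} to the Connes--Moscovici formula (Theorem \ref{thmmain}) one needs only the chain rule and the integral
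\begin{equation}\label{E}
\int_\R\big(f(v+s)-f(v)\big)^2dv=E(s),\qquad E(s):=s\coth(s/2)-2 .
\end{equation}

\medskip

The results of \cite{CM} on the determinant follow as well. We show in Theorem \ref{thmdet} that the functional $F(h)=-\log\Det'\lap_++\log\vp_0(e^{-h})$ satisfies
\begin{equation}\label{energy}
F(h)-F(0)=\frac{\pi}{2\tau_2}\int_\R\|\delta(p)\|_2^2\,dv .
\end{equation}

\medskip

To our knowledge \eqref{R} and \eqref{energy} are new. The tools around them are not. Testing the resolvent on Fourier modes and then summing over the modes is the scheme of \cite{SZ}. The spectral parameter is removed by homogeneity as in \cite{CT,CM}. The resolvent of $\lap_-$ comes from the commutation formula studied by Deift \cite{D}, and the determinant is varied as in \cite{OPS,CM}.

Section \ref{prel} fixes the notation, Section \ref{local} deduces the curvature formula from \eqref{R}, and Section \ref{det} treats the determinant. The proof of \eqref{R}, remainder estimates included, is in Section \ref{tech} and uses only Section \ref{prel}.

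\tableofcontents

\section{Conformal metrics on noncommutative $2$-tori}\label{prel}

\subsection{The flat torus}\hfill\medskip

Let $\theta\in\R$, and let $A_\theta$ be the universal $C^*$-algebra generated by unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. Put $e_n=U^{n_1}V^{n_2}$ for $n\in\Z^2$. The series $\sum a_ne_n$ with rapidly decreasing coefficients form a subalgebra $A_\theta^\infty$, stable under holomorphic functional calculus. The trace $\vp_0(\sum a_ne_n)=a_0$ defines the inner product $\langle x,y\rangle=\vp_0(y^*x)$, with norm $\|\cdot\|_2$. The completion $\cH_0$ is an $A_\theta$-bimodule with orthonormal basis $(e_n)$, and $\vp_0$ extends to it by continuity. When regarded as operators, elements of $A_\theta$ act on the left.

Define derivations by $\delta_j(e_n)=n_je_n$. Fix $\tau$ with $\tau_2=\Im\tau>0$ and set
$$
\delta=\delta_1+\bar\tau\delta_2,\qquad \delta^*=\delta_1+\tau\delta_2,\qquad \lap=\delta\delta^* .
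$$
The two quadratic forms of \cite{CM} are
\begin{align*}
\square_\Re(x)&=\tfrac12\big(\delta(x)\delta^*(x)+\delta^*(x)\delta(x)\big),\\
\square_\Im(x)&=\tfrac12\big(\delta(x)\delta^*(x)-\delta^*(x)\delta(x)\big)
=i\tau_2\,[\delta_1(x),\delta_2(x)] .
\end{align*}
The Leibniz rule gives
\begin{equation}\label{leib}
\lap(x^2)=x\lap(x)+\lap(x)x+2\,\square_\Re(x).
\end{equation}

\subsection{The two Laplacians}\hfill\medskip

Let $h=h^*\in A_\theta^\infty$, $k=e^{h/2}$ and $\vp(a)=\vp_0(ae^{-h})$. The modular spectral triple of weight $\vp$ is given on $\cH_0\oplus\cH_0$ by
$$
D=\begin{pmatrix}0&k\delta\\ \delta^*k&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
With $T=\delta^*k$ one has $D^2=\lap_+\oplus\lap_-$, where $\lap_+=T^*T$ and $\lap_-=TT^*$. By the min-max principle, the common nonzero eigenvalues of these operators lie within constant factors of those of $\lap$. Their kernels are $\C k^{-1}$ and $\C1$, so the kernel projections $P_\pm$ satisfy
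\begin{equation}\label{ker}
\Tr(aP_+)=\vp(a)/\vp(1),\qquad \Tr(aP_-)=\vp_0(a).
\end{equation}
Complex powers are taken to be zero on the kernel. For $\Re z>1$ we put $\zeta_\pm(a,z)=\Tr(a\lap_\pm^{-z})$.

\subsection{Functions of the dilaton}\label{calc}\hfill\medskip

Given $y_1,\dots,y_m\in A_\theta$, there is a unique continuous linear map $C^\infty(\R^{m+1})\to A_\theta$, written $\Phi\mapsto\Phi(y_1\cdots y_m)$, such that
$$
g_0(x_0)\cdots g_m(x_m)\ \longmapsto\ g_0(h)\,y_1\,g_1(h)\cdots y_m\,g_m(h).
$$
To construct it, multiply $\Phi$ in each variable by a cutoff equal to $1$ near the spectrum of $h$, and expand the result as a Fourier integral. Uniqueness holds because polynomials are dense. As usual, the notation remembers the factors $y_j$ and not only their product.

The modular derivation $\nabla(y)=yh-hy$ corresponds to $x_1-x_0$. Thus $K(\nabla)$ and $H(\nabla_1,\nabla_2)$ are the operations attached to $K(x_1-x_0)$ and $H(x_1-x_0,x_2-x_1)$.

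In terms of divided differences, the chain rule (cf.\ \cite{DK,L}) reads
\begin{equation}\label{chain}
\begin{split}
\delta_j(g(h))&=g[x_0,x_1]\big(\delta_j(h)\big),\\
\lap(g(h))&=g[x_0,x_1]\big(\lap(h)\big)+2\,g[x_0,x_1,x_2]\big(\square_\Re(h)\big).
\end{split}
\end{equation}
For $g(x)=x^n$ this is the Leibniz rule, since $g[x_0,\dots,x_m]$ is then the sum of all monomials of degree $n-m$. It extends to smooth $g$ by continuity.

All derivatives of $f$ decay exponentially. By \eqref{chain}, $\delta_j(p)$ and $\lap(p)$ therefore decay exponentially in $|v|$. For the same reason the scalar $v$-integrals below converge in $C^\infty$, so they commute with the map $\Phi\mapsto\Phi(y_1\cdots y_m)$.

\section{Zeta values and modular curvature}\label{local}

\subsection{The modular functions}\hfill\medskip

Write $r=s+t$ and $\Pi=\sinh\frac s2\,\sinh\frac t2\,\sinh\frac r2$. The functions found in \cite{CM} are
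\begin{gather*}
K_0(s)=\frac{E(s)}{s\sinh\frac s2},\qquad
K(s)=\frac{\frac12-\frac1s\sinh\frac s2}{\sinh^2\frac s4},\qquad
K_\gamma(s)=\frac{\frac12+\frac1s\sinh\frac s2}{\cosh^2\frac s4},\\
H_0(s,t)=\frac{rt\cosh s-rs\cosh t+(s-t)(r+\sinh s+\sinh t-\sinh r)}{str\,\Pi\,\sinh\frac r2},\\
S(s,t)=\frac{r-t\cosh s-s\cosh t-\sinh s-\sinh t+\sinh r}{st\,\Pi},\\
H=(1+\cosh\tfrac r2)H_0,\qquad H_\gamma=(1-\cosh\tfrac r2)H_0 .
\end{gather*}
We first express them through $E$.

\begin{lem}\label{short}
One has $K=(1+\cosh\frac s2)K_0-1$, $K_\gamma=(1-\cosh\frac s2)K_0+1$, and
$$
H_0=2\,\frac{(s-t)E(r)-r\big(E(s)-E(t)\big)}{str\,\sinh\frac r2},\qquad
S=2\,\frac{E(r)-E(s)-E(t)}{st}.
$$
\end{lem}

\begin{proof}
The first two identities follow from $K_0=(\cosh\frac s2-\frac2s\sinh\frac s2)/(\cosh^2\frac s2-1)$. For the other two, multiply numerator and denominator by $4\Pi$ and substitute the product formulas
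\begin{align*}
4\Pi&=\sinh r-\sinh s-\sinh t,\\
4\Pi\coth\tfrac s2&=\cosh r-\cosh s+\cosh t-1,\\
4\Pi\coth\tfrac t2&=\cosh r+\cosh s-\cosh t-1,\\
4\Pi\coth\tfrac r2&=\cosh r-\cosh s-\cosh t+1.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{kernels}
Let $s=x_1-x_0$ and $t=x_2-x_1$. Put $f_v(x)=f(x+v)$, $p_j=f_v(x_j)$ and $q_j=\sqrt{p_j(1-p_j)}$. Then
\begin{gather*}
K_0(s)=2\int_\R q_0q_1\,f_v[x_0,x_1]\,dv,\qquad
H_0(s,t)=8\int_\R q_0q_2\,f_v[x_0,x_1,x_2]\,dv,\\
S(s,t)=4\int_\R f_v[x_0,x_1]\,f_v[x_1,x_2]\,dv .
\end{gather*}
In particular these functions extend smoothly to all real $s,t$, and $S>0$.
\end{lem}

\begin{proof}
We may assume the $x_j$ distinct. Since $f/(1-f)=e^x$, we have $p_j(1-p_i)=e^{(x_j-x_i)/2}q_iq_j$. Subtracting the same identity with $i,j$ exchanged gives
\begin{equation}\label{qq}
p_j-p_i=2\sinh\big(\tfrac{x_j-x_i}2\big)\,q_iq_j .
\end{equation}
Adding the two instead gives $p_0+p_1-2p_0p_1=\coth(\frac s2)(p_1-p_0)$, that is,
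$$
(p_1-p_0)^2=\coth(\tfrac s2)(p_1-p_0)-p_0(1-p_0)-p_1(1-p_1).
$$
Now $f(1-f)=f'$ has integral $1$, and hence $\int(p_1-p_0)\,dv=s$. This proves \eqref{E}.

Consequently the vectors $A=p_1-p_0$, $B=p_2-p_1$ and $A+B$ of $L^2(\R,dv)$ have squared lengths $E(s)$, $E(t)$ and $E(r)$. By \eqref{qq}, the three right hand sides in the statement are
$$
\frac{\|A\|^2}{s\sinh\frac s2},\qquad
\frac{4\langle A+B,\,sB-tA\rangle}{str\,\sinh\frac r2},\qquad
\frac{4\langle A,B\rangle}{st}.
$$
Insert $2\langle A,B\rangle=E(r)-E(s)-E(t)$ and compare with Lemma \ref{short}.
\end{proof}

\subsection{The curvature formula}\hfill\medskip

The following is \cite[Theorem 3.2]{CM}, here for any $\theta$ and without smoothness of $a$.

\begin{thm}[Connes--Moscovici]\label{thmmain}
Let $a\in A_\theta$ and $\ell=\log k$. The functions $\Tr(a|D|^{-z})$ and $\Tr(\gamma a|D|^{-z})$ continue meromorphically to $\Re z>-1$ and are regular at $0$. Their values there are
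\begin{align*}
\Tr(a|D|^{-z})\big|_{z=0}&=-\frac\pi{\tau_2}\vp_0(aX)-\frac{\vp(a)}{\vp(1)}-\vp_0(a),\\
\Tr(\gamma a|D|^{-z})\big|_{z=0}&=-\frac\pi{\tau_2}\vp_0(aX_\gamma)-\frac{\vp(a)}{\vp(1)}+\vp_0(a),
\end{align*}
where
\begin{align*}
X&=K(\nabla)(\lap(\ell))+H(\nabla_1,\nabla_2)(\square_\Re(\ell))+S(\nabla_1,\nabla_2)(\square_\Im(\ell)),\\
X_\gamma&=K_\gamma(\nabla)(\lap(\ell))+H_\gamma(\nabla_1,\nabla_2)(\square_\Re(\ell))-S(\nabla_1,\nabla_2)(\square_\Im(\ell)).
\end{align*}
\end{thm}

We deduce it from the next statement, which is proved in \S\ref{tech}.

\begin{thm}\label{thmint}
With $R_\pm$ given by \eqref{R}, one has for $a\in A_\theta$ and $0<t\le1$
$$
\Tr(ae^{-t\lap_\pm})=\frac\pi{\tau_2}\Big(\frac{\vp(a)}t+\vp_0(aR_\pm)\Big)+O\big(\|a\|\,t^{1/2}\big),
$$
uniformly for $h$ in bounded subsets of $A_\theta^\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The function $\Gamma(z)\zeta_\pm(a,z)$ is the Mellin transform of $\Tr(ae^{-t\lap_\pm})-\Tr(aP_\pm)$, which decays exponentially as $t\to\infty$. By Theorem \ref{thmint}, $\zeta_\pm(a,z)$ continues to $\Re z>-\frac12$, with at most a pole at $z=1$, and
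\begin{equation}\label{zeta0}
\zeta_\pm(a,0)=\frac\pi{\tau_2}\vp_0(aR_\pm)-\Tr(aP_\pm).
\end{equation}
The two functions in the theorem are $\zeta_+(a,\frac z2)\pm\zeta_-(a,\frac z2)$. In view of \eqref{ker}, we must show that $R_++R_-=-X$ and $R_+-R_-=-X_\gamma$.

Apply \eqref{chain} to $p=f_v(h)$ and integrate using Lemma \ref{kernels}. Since $h=2\ell$, this gives
\begin{align}
R_+&=-K_0(\nabla)(\lap(\ell))-H_0(\nabla_1,\nabla_2)(\square_\Re(\ell)),\label{Rplus}\\
\int_\R\square_\bullet(p)\,dv&=S(\nabla_1,\nabla_2)(\square_\bullet(\ell)),\qquad \bullet=\Re,\Im .\label{square}
\end{align}
Next, $e^{\nabla/2}(y)=k^{-1}yk$, while $kq=e^{-v/2}p$ and $k^{-1}q=e^{v/2}(1-p)$. Hence
$$
\cosh(\nabla/2)(qyq)=\tfrac12\big((1-p)yp+py(1-p)\big)=\tfrac12(py+yp)-pyp .
$$
Take $y=\lap(p)$. Using \eqref{leib} and $\delta^*(p)\delta(p)=\square_\Re(p)-\square_\Im(p)$, we find
$$
R_--\cosh(\nabla/2)R_+=\int_\R\big(\tfrac12\lap(p^2)-\square_\Im(p)\big)\,dv .
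$$
As $(f^2)'$ has integral $1$, one has $\int(f(x+v)^2-f(v)^2)\,dv=x$, and so $\int\lap(p^2)\,dv=\lap(h)$. Therefore
\begin{equation}\label{Rminus}
R_-=\cosh(\nabla/2)R_++\lap(\ell)-S(\nabla_1,\nabla_2)(\square_\Im(\ell)).
\end{equation}
On a product of two factors $\nabla$ acts as $\nabla_1+\nabla_2$. By Lemma \ref{short}, the sum and the difference of \eqref{Rplus} and \eqref{Rminus} are thus $-X$ and $-X_\gamma$.
\end{proof}

\begin{rem}
The meaning of the skew term is raised as a question in the introduction of \cite{CM}. Formula \eqref{square} identifies it with $i\tau_2\int[\delta_1(p),\delta_2(p)]\,dv$. Up to a constant, this is the $2$-form $dp\wedge dp$ integrated along the path $v\mapsto p$, which joins $0$ to $1$ in $A_\theta^\infty$.
\end{rem}

\begin{rem}
As a check on the constants, let $\theta=0$ and $\tau=i$. Since $\int f'^2=\frac16$ and $\int f'f''=0$, formula \eqref{R} gives $R_+=-\frac16\lap(h)$. The constant heat coefficient is then $\frac1{12\pi}\int a\,(\partial_1^2+\partial_2^2)(\log k)\,dx$, the classical value for the metric $k^{-2}|dx|^2$ on $(\R/2\pi\Z)^2$.
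\end{rem}

\section{Log-determinant and Dirichlet energy}\label{det}

Put $\log\Det'\lap_+=-\zeta_+'(1,0)$, the derivative being taken in $z$, so that $F(h)=\zeta_+'(1,0)+\log\vp(1)$. The spectrum of $\lap$ is that of an ordinary flat torus, and Kronecker's limit formula gives $F(0)=-\log(4\pi^2|\eta(\tau)|^4)$, where $\eta$ is the Dedekind function (cf.\ \cite[Theorem 4.1]{RS}). The gradient is defined by $\vp_0(a\grad_hF)=\frac d{d\epsilon}\big|_{\epsilon=0}F(h+\epsilon a)$ for $a=a^*\in A_\theta^\infty$. Set
$$
\tilde K_0(s)=\frac{4\sinh\frac s2}{s}K_0(s)=\frac{4E(s)}{s^2},\qquad
\tilde H_0(s,t)=\frac{4\sinh\frac r2}{r}H_0(s,t).
$$
The next theorem contains \cite[Theorems 4.6 and 4.8]{CM}.

\begin{thm}\label{thmdet}
One has
$$
F(h)-F(0)=\frac\pi{2\tau_2}\int_\R\|\delta(p)\|_2^2\,dv
=-\frac\pi{8\tau_2}\vp_0\big(\tilde K_0(\nabla_1)(\square_\Re(h))\big).
$$
Hence $F(h)\ge F(0)$, with equality exactly when $h$ is a scalar. Moreover
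$$
\grad_hF=\frac\pi{4\tau_2}\Big(\tilde K_0(\nabla)(\lap(h))+\tfrac12\tilde H_0(\nabla_1,\nabla_2)(\square_\Re(h))\Big).
$$
\end{thm}

\begin{proof}
Replace $h$ by $h+\epsilon a$, denote $d/d\epsilon$ by a dot, and put $c=\dot kk^{-1}+k^{-1}\dot k$. The derivative of $k^{-2}$ is $-k^{-1}ck^{-1}$. Since $p=(1+e^{-v}k^{-2})^{-1}$, it follows that
\begin{equation}\label{dots}
\dot p=qcq,\qquad \tfrac d{d\epsilon}\vp(1)=-\vp(c).
\end{equation}

The operators $\lap_+$ form a self-adjoint holomorphic family with fixed domain and compact resolvent. Such a family has an orthonormal eigenbasis $\psi_j$ and eigenvalues $\mu_j$ depending analytically on $\epsilon\in\R$ \cite[Theorem VII.3.9]{K}. Differentiating $\mu_j=\langle k\lap k\psi_j,\psi_j\rangle$ gives $\dot\mu_j=\mu_j\langle c\psi_j,\psi_j\rangle$. On a compact interval the eigenvalues therefore change by uniformly bounded factors, and for $\Re z>1$
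$$
\zeta_+(1,z)\Big|_{\epsilon_0}^{\epsilon_1}=-z\int_{\epsilon_0}^{\epsilon_1}\zeta_+(c,z)\,d\epsilon .
$$
The spectral gap and the estimate in Theorem \ref{thmint} are uniform on the interval. So this identity continues to $z=0$ and can be differentiated there. By \eqref{zeta0}, \eqref{ker} and \eqref{dots},
$$
\dot F=-\frac\pi{\tau_2}\vp_0(cR_+)=\frac\pi{\tau_2}\int_\R\vp_0\big(\dot p\,\lap(p)\big)\,dv
=\frac d{d\epsilon}\,\frac\pi{2\tau_2}\int_\R\|\delta(p)\|_2^2\,dv .
$$
Integration along the segment from $0$ to $h$ proves \eqref{energy}. Its right hand side vanishes exactly when $p$, or equivalently $h$, is a scalar.

Taking the trace of \eqref{leib} gives $\|\delta(p)\|_2^2=\vp_0(p\lap(p))=-\vp_0(\square_\Re(p))$. Now apply \eqref{square}. Under the trace $\nabla_2$ may be replaced by $-\nabla_1$, because $\vp_0\circ\nabla=0$, and $S(s,-s)=\tilde K_0(s)$ by Lemma \ref{short}. This yields the second expression for $F$.

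Finally, at $\epsilon=0$ Duhamel's formula for $e^{-h-\epsilon a}$ gives $c=\int_{-1/2}^{1/2}e^{y\nabla}(a)\,dy$. Thus $\grad_hF=-\frac\pi{\tau_2}\frac{2\sinh(\nabla/2)}{\nabla}R_+$, and \eqref{Rplus} finishes the proof.
\end{proof}

\begin{rem}
Substituting $E(s)=s^2\tilde K_0(s)/4$ in Lemma \ref{short} gives
$$
-\tfrac12\tilde H_0(s,t)=\Big(\frac1s-\frac1t\Big)\tilde K_0(r)+\Big(\frac1t-\frac1r\Big)\tilde K_0(s)+\Big(\frac1r-\frac1s\Big)\tilde K_0(t),
$$
which is the functional relation of \cite{CM}. The Gauss--Bonnet theorem also follows at once: since $q^2=\partial_vp$, we have $\vp_0(R_+)=-\frac12\int\partial_v\|\delta(p)\|_2^2\,dv=0$.
\end{rem}

\section{Resolvent calculations}\label{tech}

We now prove Theorem \ref{thmint}. All constants below are uniform for $h$ in bounded subsets of $A_\theta^\infty$.

\subsection{Reduction to a flat operator}\hfill\medskip

Let $t=\ve^2$ with $0<\ve\le1$. Let $\cC$ be the boundary of the region $|\lambda|>1$, $|\arg\lambda|<3\pi/4$, oriented upwards. For $x\ge0$ one has
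\begin{equation}\label{contour}
e^{-x}=\frac1{2\pi i}\int_\cC\frac{e^\lambda\,d\lambda}{x+\lambda},\qquad
\sup_{\lambda\in\cC}\frac1{|x+\lambda|}\le\frac C{1+x}.
\end{equation}
Put $G=(\ve^2\lap+\lambda k^{-2})^{-1}$. Then
\begin{equation}\label{res}
(t\lap_++\lambda)^{-1}=k^{-1}Gk^{-1},\qquad
(t\lap_-+\lambda)^{-1}=\lambda^{-1}(1-\ve^2\delta^*G\delta).
\end{equation}
The second equality, valid on the domain of $\delta$, is the commutation formula $\lambda(tTT^*+\lambda)^{-1}=1-tT(tT^*T+\lambda)^{-1}T^*$. By \eqref{contour} and the spectral theorem, the operators $G$ and $\ve\delta^*G=\ve T(tT^*T+\lambda)^{-1}k$ are bounded uniformly in $\ve$ and $\lambda\in\cC$.

For a trace class operator $Y$ one has $\Tr(aY)=\sum_n\vp_0(a\,Y(e_n)e_n^*)$. Apply this to $\Tr(ae^{-t\lap_-})$ and to $\Tr(ae^{-t\lap_+})=\Tr(k^{-1}ak^{-1}\cdot ke^{-t\lap_+}k)$. We obtain
\begin{equation}\label{trace}
\Tr(ae^{-t\lap_\pm})=\sum_{n\in\Z^2}\frac1{2\pi i}\int_\cC e^\lambda\,\vp_0(a\sigma_\pm)\,d\lambda,
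\end{equation}
where
$$
\sigma_+=k^{-1}G(e_n)e_n^*\,k^{-1},\qquad
\sigma_-=\lambda^{-1}\big(1-\ve^2(\delta^*G\delta)(e_n)e_n^*\big).
$$

\subsection{Expansion on a Fourier mode}\hfill\medskip

Set $\xi=\ve(n_1+\tau n_2)$ and
$$
u=|\xi|^2,\qquad b=(u+\lambda k^{-2})^{-1},\qquad \delta_\xi=\xi\delta+\bar\xi\delta^* .
$$
For $y\in A_\theta^\infty$ we have $\ve\delta(ye_n)=(\bar\xi y+\ve\delta(y))e_n$ and $\ve\delta^*(ye_n)=(\xi y+\ve\delta^*(y))e_n$. Hence
$$
G^{-1}(ye_n)=\big(b^{-1}y+\ve\delta_\xi(y)+\ve^2\lap(y)\big)e_n .
$$
Take $y=b+\ve b_1+\ve^2b_2$, with
\begin{equation}\label{b12}
b_1=-b\,\delta_\xi(b),\qquad b_2=b\,\delta_\xi\big(b\,\delta_\xi(b)\big)-b\,\lap(b).
\end{equation}
The terms in $\ve$ and $\ve^2$ cancel, and we are left with the exact identity
\begin{equation}\label{exact}
G(e_n)=ye_n-\ve^3G(\rho e_n),\qquad \rho=\delta_\xi(b_2)+\lap(b_1)+\ve\lap(b_2).
\end{equation}
It implies
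\begin{equation}\label{exact2}
\ve^2(\delta^*G\delta)(e_n)=\big(uy+\ve\bar\xi\delta^*(y)\big)e_n-\ve^3\bar\xi\,(\ve\delta^*G)(\rho e_n).
\end{equation}

Write $O_m$ for a quantity of norm at most $C|\lambda|^N(1+|\xi|)^{-m}$, with $C,N$ independent of $\ve$, $\xi$ and $\lambda\in\cC$. The norm is that of $A_\theta$ for elements of the algebra, and that of $\cH_0$ for terms containing $G$. By \eqref{contour}, $b=O_2$. Since $\delta_j(b)=-\lambda b\,\delta_j(k^{-2})\,b$, each term of a $\delta$-derivative of $b$ of positive order contains at least two factors $b$, and is $O_4$. Counting factors gives $b_1=O_5$ and $b_2=O_6$, with the same bounds for their $\delta$-derivatives, and so $\rho=O_5$. Differentiation in $\xi$ or $\bar\xi$ preserves these bounds, because $\partial_ub=-b^2$.

We have $k^{-2}b=\lambda^{-1}(1-ub)=(uk^2+\lambda)^{-1}$. As $G$ and $\ve\delta^*G$ are uniformly bounded, \eqref{exact} and \eqref{exact2} give
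\begin{equation}\label{sigma}
\sigma_\pm=(uk^2+\lambda)^{-1}+\ve\,\alpha_\pm+\ve^2\beta_\pm+\ve^3O_4 .
\end{equation}
Here $\alpha_+=k^{-1}b_1k^{-1}$ and $\alpha_-=-\lambda^{-1}(ub_1+\bar\xi\delta^*(b))$ are $O_3$ and odd in $\xi$, while
\begin{equation}\label{beta}
\beta_+=k^{-1}b_2k^{-1},\qquad \beta_-=-\lambda^{-1}\big(ub_2+\bar\xi\delta^*(b_1)\big)
\end{equation}
are $O_4$ together with their gradients in $\xi$.

\subsection{Summation over the modes}\hfill\medskip

Insert \eqref{sigma} in \eqref{trace}. The factor $e^\lambda$ absorbs all powers of $|\lambda|$, and $\xi$ runs through the lattice $\ve(\Z+\tau\Z)$, of covolume $\ve^2\tau_2$.

The first term gives $\sum_\xi e^{-uk^2}=\frac\pi{\tau_2t}k^{-2}+O(t)$, by Poisson summation for a scalar Gaussian, uniformly on the spectrum of $k$. The second term is odd and absolutely summable, so its sum is zero. The remainder sums to $O(\ve)$. The third term is a Riemann sum, and the bound on its gradient gives
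$$
\ve^2\sum_\xi\beta_\pm(\xi,\lambda)=\frac1{\tau_2}\int_\C\beta_\pm(\xi,\lambda)\,d^2\xi+O(\ve|\lambda|^N).
$$
The last integral is holomorphic in $\lambda\in\C\setminus(-\infty,0]$, where the decay estimates in $\xi$ hold locally uniformly. It is homogeneous of degree $-1$, since $\beta_\pm(\kappa\xi,\kappa^2\lambda)=\kappa^{-4}\beta_\pm(\xi,\lambda)$ for $\kappa>0$. It therefore equals $\lambda^{-1}$ times its value at $\lambda=1$. By \eqref{contour} with $x=0$, the expansion of Theorem \ref{thmint} holds with
\begin{equation}\label{Rdef}
R_\pm=\frac1\pi\int_\C\beta_\pm(\xi,1)\,d^2\xi .
\end{equation}

\subsection{Integration by parts}\hfill\medskip

It remains to identify \eqref{Rdef} with \eqref{R}. Now $b=(u+k^{-2})^{-1}$. The operation $\frac1\pi\int d^2\xi$ is the mean over the circle $|\xi|^2=u$ followed by $\int_0^\infty du$, and the mean removes the terms in $\xi^2$ and $\bar\xi^2$. By \eqref{b12}, the mean of $\bar\xi\delta^*(b_1)$ is $-u\,\delta^*(b\,\delta(b))$, and the mean of $b_2$ is
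$$
M=2ub\,\square_\Re(b)+2ub^2\lap(b)-b\lap(b).
$$
On the other hand, $\partial_ub=-b^2$ gives
$$
\partial_u\big(ub\lap(b)\big)=b\lap(b)-ub^2\lap(b)-ub\lap(b^2).
$$
Expanding $\lap(b^2)$ by \eqref{leib}, we arrive at the identity on which the proof rests:
\begin{equation}\label{key}
M=-u\,b\lap(b)b-\partial_u\big(ub\lap(b)\big).
\end{equation}
The mean of $\beta_+$ is $k^{-1}Mk^{-1}$. By \eqref{beta} and \eqref{key}, the mean of $\beta_-$ is
$$
-uM+u\,\delta^*(b\,\delta(b))=u^2\,b\lap(b)b+u\,\delta^*(b)\delta(b)+\partial_u\big(u^2b\lap(b)\big).
$$
Both total derivatives integrate to zero, because $b\lap(b)=O((1+u)^{-3})$. Thus
\begin{align*}
R_+&=-\int_0^\infty k^{-1}b\,\lap(b)\,b\,k^{-1}\;u\,du,\\
R_-&=\int_0^\infty\big(u\,b\lap(b)b+\delta^*(b)\delta(b)\big)\,u\,du .
\end{align*}
With $u=e^v$ one has $ub=p$ and $u^{1/2}k^{-1}b=q$, and these formulas become \eqref{R}. This completes the proof of Theorem \ref{thmint}.\qed

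\begin{thebibliography}{99}

\bibitem{C} A.~Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A599--A604.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684; arXiv:1110.3500.

\bibitem{CT} A.~Connes and P.~Tretkoff, \emph{The Gauss--Bonnet theorem for the noncommutative two torus}, in: Noncommutative geometry, arithmetic, and related topics, Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem{DK} Ju.~L.~Daletskii and S.~G.~Krein, \emph{Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations}, Amer. Math. Soc. Transl. (2) \textbf{47} (1965), 1--30.

\bibitem{D} P.~Deift, \emph{Applications of a commutation formula}, Duke Math. J. \textbf{45} (1978), 267--310.

\bibitem{FK} F.~Fathizadeh and M.~Khalkhali, \emph{Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. \textbf{7} (2013), 1145--1183.

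\bibitem{IM} B.~Iochum and T.~Masson, \emph{Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori}, arXiv:1707.09657.

\bibitem{K} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{L} M.~Lesch, \emph{Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, arXiv:1405.0863.

\bibitem{LM} M.~Lesch and H.~Moscovici, \emph{Modular curvature and Morita equivalence}, Geom. Funct. Anal. \textbf{26} (2016), 818--873; arXiv:1505.00964.

\bibitem{Liu} Y.~Liu, \emph{Modular curvature for toric noncommutative manifolds}, J. Noncommut. Geom. \textbf{12} (2018), 511--575.

\bibitem{NSZ} T.~van Nuland, F.~Sukochev and D.~Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.

\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

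\bibitem{RS} D.~B.~Ray and I.~M.~Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. \textbf{98} (1973), 154--177.

\bibitem{SZ} F.~Sukochev and D.~Zanin, \emph{Local invariants of non-commutative tori}, arXiv:1910.00758.

\end{thebibliography}

\end{document}
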